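\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the convergence of Markov experiments\\ to diffusion limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain that approximates a diffusion is recorded $n$ times, once every $k$ steps. Konakov, Mammen and Woerner proved that the $L_1$-distance between the law of this record and the corresponding law for the diffusion tends to zero if $n/k\to0$. Their proof starts from an Edgeworth expansion for the transition densities of the chain. We give a short proof that needs no such expansion. It is based on Taylor's formula and on an identity that splits the $k$ steps into two halves. It gives the bound $C\sqrt{n/k}$, under weaker assumptions. For Euler schemes the same argument gives $C\sqrt n/k$.
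\end{abstract}

\section{Introduction}

Let $P_h$ be the joint law, at the times $kh,2kh,\ldots,nkh$, of a real Markov chain with time step $h$. Let $Q_h$ be the law of its diffusion limit at the same times. The main theorem of Konakov, Mammen and Woerner \cite{KMW} states that, under regularity conditions,
\[
\|P_h-Q_h\|_1\to0\qquad\text{if}\qquad n/k\to0 .
\]
If the conditions hold uniformly over a family of models, the Markov experiment and the diffusion experiment are therefore asymptotically equivalent in Le Cam's sense. It is also shown in \cite{KMW} that the conclusion can fail when $n/k$ has a positive limit. In this paper we give a simpler proof of the main theorem.

The proof in \cite{KMW} uses the Edgeworth expansion of Konakov and Mammen \cite{KM}, which is obtained by the parametrix method. It then bounds both correction terms of the expansion pointwise, relative to the diffusion density, and studies products of the resulting signed kernels. Recently, Konakov, Kucher and Mammen \cite{KKM} compared chains and diffusions on a grid in higher dimensions and for rougher coefficients. In our notation their bound contains the term $n/\sqrt k$, so it does not cover the whole range $n=o(k)$. Bally and Rey \cite{BR} obtain total variation bounds at a fixed time. They first establish regularity of the chain by a Malliavin-type calculus.

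Our proof needs neither an expansion nor derivative bounds for the $k$-step density of the chain. Let $K$ and $D$ be the transition kernels of the chain and of the diffusion over time $h$. For $i+j=l$,
\begin{equation}\label{split}
K^l-D^l=(K^iD^j-D^l)+(D^iK^j-D^l)+(K^i-D^i)(K^j-D^j).
\end{equation}
Take $i$ and $j$ close to $l/2$. The first two terms then contain a long stretch of the diffusion, and a Taylor expansion of the diffusion density shows that they are of order $l^{-1/2}$ in Hellinger distance. The third term is a product of two errors, and we use this twice. First, it gives the $L_1$-rate $l^{-1/2}$ by induction. Second, it is then itself of order $1/l$ in $L_1$, which is exactly what is needed to bound the \emph{squared} Hellinger distance by $C/l$. Squared Hellinger distances add up over the $n$ observations, and the theorem follows.

The ingredients have classical sources. Exchanging one step at a time is Lindeberg's method \cite{L}. For sums of independent variables, inductions that separate smoothed terms from products of errors go back to Bergstr\"om \cite{B}. Rachev and Yukich \cite{RY} use such an induction for total variation, and our Lemma~\ref{lem:tv} is a version of this idea for kernels that do not commute. The passage from one transition to $n$ observations through the Hellinger distance is as in Cl\'ement \cite[Proposition 2.1]{C}. Like \cite{KMW}, we read off bounds for the diffusion density from the Brownian bridge formula of \cite{DF}. Apart from textbook facts, this formula is the only result that we use without proof.

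\section{The main result}

The chain is given by
\[
X_{l+1}=X_l+h\,m(X_l)+\sqrt h\,\xi_{l+1},\qquad X_0=x_0,
\]
where $\xi_{l+1}$ has conditional density $q(X_l,\cdot)$ given $X_0,\ldots,X_l$. Put $\sigma^2(x)=\int u^2q(x,u)\dd u$. The diffusion solves
\[
\mathrm dY_t=m(Y_t)\dd t+\sigma(Y_t)\dd W_t,\qquad Y_0=x_0,
\]
and has transition density $p(t,x,y)$. Thus $P_h$ is the law of $(X_k,X_{2k},\ldots,X_{nk})$ and $Q_h$ is the law of $(Y_{kh},Y_{2kh},\ldots,Y_{nkh})$. Our assumptions are as follows.

\begin{enumerate}
\item[(B1)] $\int u\,q(x,u)\dd u=0$ for all $x$, and $\inf_x\sigma(x)>0$.
\item[(B2)] There is a function $\psi$ with $\int(1+u^6)\psi(u)\dd u<\infty$ such that, for all $x$ and $u$,
\[
|\partial_uq(x,u)|\le\psi(u),\qquad |\partial_x^\nu q(x,u)|\le\psi(u)\quad(0\le\nu\le3).
\]
\item[(B3)] $m$ and $\sigma$ have bounded continuous derivatives of orders $0,\ldots,6$.
\item[(B4)] $kh\le T$ for a fixed $T<\infty$.
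\end{enumerate}

Constants $C$ may change between occurrences. They depend only on $T$, $\psi$ and the bounds in (B1) and (B3).

\begin{theorem}\label{thm:main}
Under \textup{(B1)--(B4)},
\[
\|P_h-Q_h\|_1\le C\sqrt{n/k}.
\]
In particular, $\|P_h-Q_h\|_1\to0$ if $n/k\to0$.
\end{theorem}

\begin{remark}
This contains Theorem~1 of \cite{KMW}, because (B1)--(B4) follow from the assumptions (A1)--(A5) made there. Conditions (B1), (B3) and (B4) are parts of (A1)--(A2), (A4) and (A5). Condition (A3) provides a bounded envelope with a finite moment of order at least eight. It controls four $u$-derivatives of $q$, and three $x$-derivatives of every convolution power of $q(x,\cdot)$. Taking the first power gives (B2). We do not need the higher powers, nor the lower bound on $kh$ in (A5).
\end{remark}

One more term in the Taylor expansions gives a better rate for innovations without skewness.

\begin{theorem}\label{thm:sym}
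In addition to \textup{(B1)--(B4)}, suppose that $\int u^3q(x,u)\dd u=0$ for all $x$, that $|\partial_x^4q(x,u)|\le\psi(u)$, and that $\int u^8\psi(u)\dd u<\infty$. Then $\|P_h-Q_h\|_1\le C\sqrt n/k$.
\end{theorem}

\begin{remark}
For the Euler scheme, $q(x,\cdot)$ is the $N(0,\sigma^2(x))$ density, and all conditions on $q$ follow from (B1) and (B3). Theorem~\ref{thm:sym} is a variant of Theorem~2 of \cite{KMW}. That theorem does not ask for a fourth $x$-derivative of $q$, but it has an additional condition $nh^{1+\delta}\to0$.
\end{remark}

\section{Proofs}

Since $\|P_h-Q_h\|_1\le2$, both theorems are trivial for bounded $k$. By (B4) we may therefore assume that $k\ge2$ and $h\le h_0$, where $h_0\le1$ is a constant with $h_0\sup|m'|\le1/2$. We will decrease $h_0$ once, in the proof of Lemma~\ref{lem:tv}.

Write $H(f,g)=\|\sqrt f-\sqrt g\|_2$ for the Hellinger distance, so that $\|f-g\|_1\le2H(f,g)$ for probability densities. Kernels are composed by $AB(x,\cdot)=\int A(x,\mathrm dy)B(y,\cdot)$. For signed kernels and for Markov kernels, respectively, put
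\[
\|A\|=\sup_x\|A(x,\cdot)\|_1,\qquad d(A,B)=\sup_xH\bigl(A(x,\cdot),B(x,\cdot)\bigr).
\]
Then $\|AB\|\le\|A\|\,\|B\|$, and $d$ is a metric. For every Markov kernel $M$, the convexity of $H^2$ and the data processing inequality give
\begin{equation}\label{contract}
d(MA,MB)\le d(A,B),\qquad d(AM,BM)\le d(A,B).
\end{equation}
We also use that, for numbers $f,a,b\ge0$ and $g>0$,
\begin{equation}\label{ab}
|f-g|\le a+b\quad\Longrightarrow\quad(\sqrt f-\sqrt g)^2\le 4a^2/g+2b .
\end{equation}
Indeed, $(\sqrt f-\sqrt g)^2$ is at most $(f-g)^2/g$ and at most $|f-g|$. Use the first bound if $a\ge b$ and the second otherwise.

Theorem~\ref{thm:main} is a consequence of \eqref{split} and the next two lemmas. Throughout this section, for $l\ge2$ we let $i=\lfloor l/2\rfloor$ and $j=l-i$, so that $i,j\ge l/3$. We put $e_l=\|K^l-D^l\|$.

\begin{lemma}\label{lem:hybrid}
For $2\le l\le k$ we have $d(K^iD^j,D^l)+d(D^iK^j,D^l)\le Cl^{-1/2}$.
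\end{lemma}

\begin{lemma}\label{lem:tv}
For $1\le l\le k$ we have $e_l\le Cl^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $l=k$ and fix a starting point $x$. Let $f$, $g$, $f_1$, $f_2$ and $\rho$ be the densities of $K^k$, $D^k$, $K^iD^j$, $D^iK^j$ and $(K^i-D^i)(K^j-D^j)$, started at $x$. Then $\|\rho\|_1\le e_ie_j$. With $v_\nu=\sqrt{f_\nu}-\sqrt g$ we have $f_\nu-g=2\sqrt g\,v_\nu+v_\nu^2$, so \eqref{split} gives
\[
|f-g|\le2\sqrt g\,(|v_1|+|v_2|)+(v_1^2+v_2^2+|\rho|).
\]
By \eqref{ab}, $(\sqrt f-\sqrt g)^2\le34(v_1^2+v_2^2)+2|\rho|$. Integration yields
\begin{equation}\label{final}
\eta:=d(K^k,D^k)^2\le34\,d(K^iD^j,D^k)^2+34\,d(D^iK^j,D^k)^2+2e_ie_j .
\end{equation}
Hence $\eta\le C/k$ by Lemmas~\ref{lem:hybrid} and~\ref{lem:tv}.

For every starting point, $\int\sqrt{fg}\ge1-\eta/2\ge0$. Integrating out the observations one at a time, beginning with the last, we get
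\[
1-\tfrac12H(P_h,Q_h)^2=\int\sqrt{\mathrm dP_h\,\mathrm dQ_h}\ge(1-\eta/2)^n\ge1-n\eta/2 .
\]
Therefore $\|P_h-Q_h\|_1\le2\sqrt{n\eta}\le C\sqrt{n/k}$.
\end{proof}

The two lemmas rest on two facts proved in Section~\ref{sec:tech}. The first, Lemma~\ref{lem:step}, bounds the cost of exchanging a single step next to $r$ steps of the diffusion:
\begin{equation}\label{step}
d(KD^r,D^{r+1})+d(D^rK,D^{r+1})\le Cr^{-3/2},\qquad1\le r<k .
\end{equation}
The second, Lemma~\ref{lem:start}, involves no rate. It reduces to the local limit theorem for independent summands:
\begin{equation}\label{start}
\lim_{l\to\infty}\ \limsup_{h\to0}\ e_l=0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
Replace the factors $K$ by $D$ one at a time, always next to the block of $D$'s. The triangle inequality and \eqref{contract} give
\[
d(K^iD^j,D^l)\le\sum_{r=j}^{l-1}d(KD^r,D^{r+1}),\qquad
d(D^iK^j,D^l)\le\sum_{r=i}^{l-1}d(D^rK,D^{r+1}).
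\]
Each sum has at most $l$ terms, and each term is at most $Cl^{-3/2}$ by \eqref{step}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
By \eqref{split} and Lemma~\ref{lem:hybrid}, there is a constant $C_0$ such that
\begin{equation}\label{rec}
e_l\le C_0l^{-1/2}+e_ie_j,\qquad2\le l\le k .
\end{equation}
By \eqref{start} we can choose an integer $J\ge(12C_0)^2$, and then $h_0$, such that $e_l\le1/9$ for $J\le l<2J$ and $h\le h_0$. Put $\lambda=\sqrt J/6$. We claim that $e_l\le\lambda l^{-1/2}$ for $J\le l\le k$.

For $l<2J$ this holds because $1/9<1/(6\sqrt2)$. For $l\ge2J$ we have $J\le i,j<l$. Since $C_0\le\lambda/2$ and $3\lambda\le\sqrt l/2$, induction and \eqref{rec} give
\[
e_l\le C_0l^{-1/2}+3\lambda^2/l\le\lambda l^{-1/2}.
\]
This proves the claim. For $l<J$ the bound $e_l\le2$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemma~\ref{lem:step}, \eqref{step} now holds with $r^{-2}$ in place of $r^{-3/2}$. So the bound in Lemma~\ref{lem:hybrid} improves to $C/l$. Then \eqref{split} and Lemma~\ref{lem:tv} give $e_l\le C/l+e_ie_j\le C/l$. From \eqref{final} we get $\eta\le C/k^2$, and $\|P_h-Q_h\|_1\le2\sqrt{n\eta}$ as before.
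\end{proof}

\section{Some technical lemmas}\label{sec:tech}

It remains to prove \eqref{step} and \eqref{start}. Put
\[
S(x)=\int_0^x\frac{\mathrm dv}{\sigma(v)},\qquad
\beta=\Bigl(\frac m\sigma-\frac{\sigma'}2\Bigr)\circ S^{-1},\qquad
V=-\frac{\beta^2+\beta'}2,\qquad z=\frac{S(y)-S(x)}{\sqrt t}.
\]
The process $S(Y)$ has drift $\beta$ and unit diffusion coefficient. Girsanov's theorem gives the formula of \cite{DF},
\begin{equation}\label{bridge}
p(t,x,y)=\frac{e^{-z^2/2}}{\sigma(y)\sqrt{2\pi t}}\,
\exp\Bigl(\int_{S(x)}^{S(y)}\beta\Bigr)\,
E\exp\Bigl(t\int_0^1V\bigl((1-s)S(x)+sS(y)+\sqrt t\,W^0_s\bigr)\dd s\Bigr),
\end{equation}
where $W^0$ is a standard Brownian bridge. The density also satisfies Kolmogorov's equations
\begin{equation}\label{kolm}
\partial_tp=Lp:=m(x)\partial_xp+\tfrac12\sigma^2(x)\partial_x^2p,\qquad
\partial_tp=-\partial_y\bigl(m(y)p\bigr)+\tfrac12\partial_y^2\bigl(\sigma^2(y)p\bigr).
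\end{equation}
We use the envelope
\[
\Gamma_t(x,y)=Ct^{-1/2}\exp\bigl(-z^2/2+C|z|\bigr).
\]
Here too, $C$ may increase from one occurrence of $\Gamma$ to the next.

\begin{lemma}\label{lem:gauss}
Let $0<t\le T$.
\begin{enumerate}
\item[\textup{(a)}] $|\partial_x^\nu p|+|\partial_y^\nu p|\le t^{-\nu/2}\Gamma_t$ for $0\le\nu\le4$, and $|\partial_t^2p|\le t^{-2}\Gamma_t$.
\item[\textup{(b)}] $\Gamma_s(x',y')\le\Gamma_t(x,y)$ if $t/2\le s\le t$ and $|x'-x|+|y'-y|\le C\sqrt t$.
\item[\textup{(c)}] $\int\Gamma_t(x,y)\dd y\le C$ and $\int\Gamma_t(x,y)^2/p(t,x,y)\dd y\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B1) and (B3), the functions $1/\sigma$, $\beta$ and $V$ are bounded together with four derivatives. So the expectation in \eqref{bridge} lies between two positive constants and has four bounded derivatives in $x$ and $y$. The integral of $\beta$ is at most $C|z|$ in absolute value, and its derivatives of orders $1,\ldots,4$ are bounded. Differentiating $e^{-z^2/2}$ a total of $\nu$ times produces a factor of size at most $Ct^{-\nu/2}(1+|z|)^\nu$. This gives the first bound in (a). The second follows from $\partial_t^2p=L^2p$.

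In (b), the change of $x$ and $y$ moves $z$ by at most $C$, and the change of time multiplies it by a number in $[1,\sqrt2]$. Both effects are absorbed by increasing $C$.

Finally, \eqref{bridge} gives $p\ge C^{-1}t^{-1/2}\exp(-z^2/2-C|z|)$, so $\Gamma_t^2/p\le\Gamma_t$. The substitution $\mathrm dy=\sigma(y)\sqrt t\dd z$ proves (c).
\end{proof}

\begin{lemma}\label{lem:step}
The bound \eqref{step} holds. Under the assumptions of Theorem~\ref{thm:sym} it holds with $r^{-2}$ in place of $r^{-3/2}$.
\end{lemma}

\begin{proof}
Fix $x$. Put $t=rh$, $p=p(t,x,y)$ and $\Gamma=\Gamma_{t+h}$. By Lemma~\ref{lem:gauss}(b), $\Gamma$ serves as an envelope at all times in $[t,t+h]$, and it absorbs shifts of its arguments of size $O(h)$. Note also that $h^2t^{-\nu/2}\le Cr^{-2}$ for $\nu\le4$.

Call a function of $y$ \emph{negligible} if its absolute value is at most $r^{-3/2}\Gamma(x,y)+b(y)$, where $b\ge0$ and $\int b\le Cr^{-3}$. We show that the densities of $D^{r+1}$, $KD^r$ and $D^rK$, started at $x$, all equal $p+h\partial_tp$ up to a negligible function. Then \eqref{step} follows from \eqref{ab} with $g=p(t+h,x,y)$ and from Lemma~\ref{lem:gauss}(c).

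The Taylor remainders in space will be bounded by
\[
R(y)=r^{-3/2}\int_0^1\!\!\int(1+|u|^3)\psi(u)\bigl[\Gamma(x+s\sqrt h\,u,y)+\Gamma(x,y-s\sqrt h\,u)\bigr]\dd u\dd s .
\]
This function is negligible. For $|u|\le\sqrt r$ the shifts are at most $\sqrt t$, so this part of $R$ is at most $r^{-3/2}\Gamma(x,y)$. By Lemma~\ref{lem:gauss}(c), the integral over $y$ of the other part is at most
\[
Cr^{-3/2}\int_{|u|>\sqrt r}|u|^3\psi(u)\dd u\le Cr^{-3}\int u^6\psi(u)\dd u .
\]

\emph{The kernel $D^{r+1}$.} By Lemma~\ref{lem:gauss}(a), $|p(t+h,x,y)-p-h\partial_tp|\le r^{-2}\Gamma$.

\emph{The kernel $KD^r$.} Its density is $\int p(t,x+\delta,y)q(x,u)\dd u$, where $\delta=hm(x)+\sqrt h\,u$. The first two moments of $\delta$ under $q(x,\cdot)$ are $hm(x)$ and $h\sigma^2(x)+h^2m^2(x)$. Expand to second order in $\delta$, with the remainder in integral form. The density becomes
\[
p+hLp+\tfrac12h^2m^2(x)\partial_x^2p,
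\]
with an error of at most $R$, because $|\delta|^3t^{-3/2}\le Cr^{-3/2}(1+|u|^3)$. The last term in the display is at most $r^{-2}\Gamma$ in absolute value, and $Lp=\partial_tp$.

\emph{The kernel $D^rK$.} Let $w$ be the inverse of the map $v\mapsto v+hm(v)$. Since $h\sup|m'|\le1/2$, we have, uniformly in $y$,
\begin{equation}\label{w}
w(y)=y-hm(y)+O(h^2),\quad w'(y)=1-hm'(y)+O(h^2),\quad w^{(\nu)}(y)=O(h)\ \ (2\le\nu\le5).
\end{equation}
For a function $\phi$ write $\phi^\sharp=w'\cdot(\phi\circ w)$. This is the image of a density $\phi$ under the map $v\mapsto v+hm(v)$. With $f=p(t,x,\cdot)$, the density of $D^rK$ is therefore
\[
\int F_u(y-\sqrt h\,u)\dd u,\qquad\text{where } F_u=\bigl(f\,q(\cdot,u)\bigr)^\sharp .
\]
By (B2), \eqref{w} and Lemma~\ref{lem:gauss}, $|F_u^{(\nu)}(y)|\le t^{-\nu/2}\psi(u)\Gamma(x,y)$ for $\nu\le3$. Moreover,
\[
\int F_u\dd u=f^\sharp,\qquad\int uF_u\dd u=0,\qquad\int u^2F_u\dd u=(\sigma^2f)^\sharp,
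\]
and these identities may be differentiated twice under the integral sign. Expanding $F_u$ to second order at $y$, we find that the density equals
\[
f^\sharp+\tfrac12h\bigl((\sigma^2f)^\sharp\bigr)'',
\]
with an error of at most $R$. Now $(\phi^\sharp)''=(w')^3\phi''(w)+3w'w''\phi'(w)+w'''\phi(w)$. So \eqref{w}, Taylor's formula and Lemma~\ref{lem:gauss} give
\[
\bigl|f^\sharp-f+h(mf)'\bigr|\le h^2t^{-1}\Gamma,\qquad
h\bigl|\bigl((\sigma^2f)^\sharp\bigr)''-(\sigma^2f)''\bigr|\le h^2t^{-3/2}\Gamma .
\]
Both errors are at most $r^{-2}\Gamma$. What remains is $f-h(mf)'+\frac12h(\sigma^2f)''$, which equals $p+h\partial_tp$ by \eqref{kolm}. This proves \eqref{step}.

Under the assumptions of Theorem~\ref{thm:sym}, carry both expansions in space to third order. For $KD^r$ the new term is at most $r^{-2}\Gamma$, because the third moment of $\delta$ is $3h^2m\sigma^2+h^3m^3=O(h^2)$. For $D^rK$ the new term vanishes, because $\int u^3F_u\dd u=0$. The bound on $F_u^{(\nu)}$ now holds for $\nu=4$ too. So the remainders are bounded by $R$ with $r^{-2}(1+u^4)$ in place of $r^{-3/2}(1+|u|^3)$. The part $|u|>\sqrt r$ has integral at most $Cr^{-4}\int u^8\psi(u)\dd u$. The part $|u|\le\sqrt r$ and all other errors above are at most $r^{-2}\Gamma$. Thus \eqref{ab} bounds both squared distances by $Cr^{-4}$.
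\end{proof}

\begin{lemma}\label{lem:start}
The limit \eqref{start} holds, uniformly over models with the same $\psi$ and the same bounds in \textup{(B1)} and \textup{(B3)}.
\end{lemma}

\begin{proof}
Start both processes at $x$, and let $\varphi_x$ be the $N(0,\sigma^2(x))$ density. All limits below are uniform in $x$ and in the model. The densities $\varphi_x$ have a common integrable majorant, and $\|f-\varphi_x\|_1=2\int(\varphi_x-f)_+$ for every probability density $f$. So pointwise convergence of $f-\varphi_x$ to zero implies convergence in $L_1$.

First fix $l$ and let $h\to0$. With $t=lh$, formula \eqref{bridge} shows that $\sqrt t\,p(t,x,x+\sqrt t\,v)-\varphi_x(v)\to0$ for each $v$. Thus the $L_1$-distance between the density of $(Y_t-x)/\sqrt t$ and $\varphi_x$ tends to zero.

For the chain, the increment $(X_{r+1}-X_r)/\sqrt h$ has conditional density $q(X_r,\cdot-\sqrt h\,m(X_r))$. By (B2), this is within $C(|X_r-x|+\sqrt h)$ of $q(x,\cdot)$ in $L_1$. Also $E|X_r-x|\le Cr\sqrt h$. Replace these $l$ conditional densities by $q(x,\cdot)$ one at a time, beginning with the last. It follows that the density of $(X_l-x)/\sqrt t$ is within $Cl^2\sqrt h$ of $f_{l,x}$ in $L_1$. Here $f_{l,x}$ is the density of $l^{-1/2}$ times a sum of $l$ independent variables with density $q(x,\cdot)$. Hence
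\[
\limsup_{h\to0}e_l\le\sup_x\|f_{l,x}-\varphi_x\|_1 .
\]

The right side tends to zero as $l\to\infty$ by the classical local limit theorem. We recall the usual argument (cf.\ \cite[Chapter XV]{F}) to show that it is uniform. Let $\chi$ be the characteristic function of $q(x,\cdot)$ and put $s_0=2\int\psi$. Integration by parts gives $|\chi(s)|\le s_0/(2|s|)$. If $0<|s|<s_0$, double $s$ until its absolute value lies in $[s_0,2s_0)$, and use $1-|\chi(2s)|^2\le4(1-|\chi(s)|^2)$ at each doubling. This gives $1-|\chi(s)|^2\ge cs^2$ with $c=3/(16s_0^2)$. Together, the two bounds show that $|\chi(s)|^2\le(1+cs^2)^{-1}$ for all $s$. Therefore
\[
|\chi(s/\sqrt l)|^l\le(1+cs^2/2)^{-1},\qquad l\ge2 .
\]
Since the third absolute moments are bounded, $\chi(s/\sqrt l)^l-e^{-\sigma^2(x)s^2/2}\to0$ for each $s$. Fourier inversion and dominated convergence give $f_{l,x}-\varphi_x\to0$ pointwise, and hence in $L_1$.
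\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} Bally, V. and Rey, C. (2016). Approximation of Markov semigroups in total variation distance. \emph{Electron. J. Probab.} \textbf{21}, no.~12, 1--44.

\bibitem{B} Bergstr\"om, H. (1944). On the central limit theorem. \emph{Skand. Aktuarietidskr.} \textbf{27}, 139--153.

\bibitem{C} Cl\'ement, E. (2021). Hellinger and total variation distance in approximating L\'evy driven SDEs. arXiv:2103.09648.

\bibitem{DF} Dacunha-Castelle, D. and Florens-Zmirou, D. (1986). Estimation of the coefficients of a diffusion from discrete observations. \emph{Stochastics} \textbf{19}, 263--284.

\bibitem{F} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. New York: Wiley.

\bibitem{KKM} Konakov, V., Kucher, D. and Mammen, E. (2026). Strong invariance principles for diffusions, Markov chains and their perturbations. arXiv:2606.11142.

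\bibitem{KM} Konakov, V. and Mammen, E. (2009). Small time Edgeworth-type expansions for weakly convergent nonhomogeneous Markov chains. \emph{Probab. Theory Related Fields} \textbf{143}, 137--176.

\bibitem{KMW} Konakov, V., Mammen, E. and Woerner, J. (2014). Statistical convergence of Markov experiments to diffusion limits. \emph{Bernoulli} \textbf{20}, 623--644. arXiv:1201.6307.

\bibitem{L} Lindeberg, J.W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} \textbf{15}, 211--225.

\bibitem{RY} Rachev, S.T. and Yukich, J.E. (1989). Rates for the CLT via new ideal metrics. \emph{Ann. Probab.} \textbf{17}, 775--788.

\end{thebibliography}

\end{document}
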